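\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\C}{{\cal C}}
\newcommand{\G}{{\cal G}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The threshold for stabilization of 2D Quantum Gravity\\ by branching interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stabilization of the cubic matrix model of pure gravity by an arbitrary function of $\Tr\Phi,\dots,\Tr\Phi^d$. There is a sharp threshold $d_*$, of order $\ln N$ at fixed coupling and of order $N^{1/5}$ in the double scaling limit. Below it no positive model has the vacuum of pure gravity. Above it an explicit polynomial branching interaction gives a convergent integral with the Painlev\'e I expansion to all orders, and the optimal exponential error is determined. A single trace term needs degree $(2+2a)d_*$ merely to reach order $a$ in the string coupling.
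\end{abstract}

{\bf 1.} The topological expansion of pure gravity comes from the double scaling limit of a matrix model \cite{MATRIX}. The series is not Borel summable \cite{BOREL} and the matrix integral diverges, so a nonperturbative definition has to be supplied separately. In \cite{DIEGO} two requirements were placed on such a definition:

a) Its observables are real.

b) Its nonperturbative effects are due to the instanton that governs the large orders, and the range of the eigenvalues is not restricted by hand.

Complex contours \cite{DAVID} give the best understood definition. Its double scaling limit is rigorous \cite{FIK,BD} and its instanton sectors are known in detail \cite{KAGER}, but it does not come from a positive measure. Positive definitions have been obtained from stochastic quantization \cite{STOCH} and from walls \cite{WALL}. A wall can in turn be viewed as the limit of a steep exponential term in the potential \cite{GJK}.

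The proposal of \cite{DIEGO} was to use branching interactions, that is, products of traces. Weak terms of this kind leave the genus expansion unchanged \cite{KLE}. The model of \cite{DIEGO} has weight $\exp(-NW_\alpha)$, where $\alpha>0$ and
\begin{equation}
W_\alpha=\Tr\Big(\Phi^2-\frac{2g}{3}\Phi^3\Big)+\frac{\alpha}{N}\big[\Tr(g\Phi^2-\Phi)\big]^2 .
\label{old}
\end{equation}
This integral converges, but it is not dominated by the vacuum of pure gravity. Put one eigenvalue within distance $1$ of $L=N/(2\alpha g)$ and the others in $[-1,1]$. Then $-NW_\alpha=\frac23gNL^3-\alpha g^2L^4+O(N^3)$, and so
\[
\ln Z_\alpha\ \ge\ \frac{N^4}{48\alpha^3g^2}-O(N^3).
\]
The saddle point used in \cite{DIEGO} is therefore not the dominant one. The rigorous expansions of multi-trace integrals \cite{BGK} do not help here, because they are made around a global minimum.

In this paper we determine which branching interactions do stabilize the model. The deciding parameter is the length $d$ of the longest trace. We find the exact threshold for $d$, an explicit model above it, and the best accuracy available for each $d$ down to the instanton scale. We also prove that branching terms do better than trace terms, as \cite{DIEGO} expected. All estimates are uniform from fixed coupling up to the double scaling regime. We know of no earlier lower bound of this kind.

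\medskip
{\bf 2.} An affine change of $\Phi$ brings the cubic potential in (\ref{old}), up to a constant, to the form
\[
V(z)=2z^2+\frac{2z}{s}-\frac{4z^3}{3s},\qquad g^2=\frac{s}{2(s^2+2)^{3/2}},\qquad s>1 .
\]
(Compare the differences of the two critical values.) The critical coupling $g_c$ corresponds to $s=1$. We fix $s_0$, assume $1<s\le s_0$, and write $s=\cosh\sigma=1+\delta$. The planar density on $I=[-1,1]$ and its resolvent are
\[
\rho(y)=\frac2\pi\Big(1-\frac ys\Big)\sqrt{1-y^2},\qquad
W=\frac{V'}2-h,\qquad h(z)=2\Big(1-\frac zs\Big)\sqrt{z^2-1}.
\]
The effective potential for one eigenvalue is
\[
\Gamma(z)={\rm Re}\,V(z)-2\int\ln|z-y|\,\rho(y)\,dy-\ell ,
\]
with $\ell$ chosen so that $\Gamma=0$ on $I$. On the rest of the real axis $\Gamma'=2h$. To the right of $I$ it rises to a maximum at $s$ and then falls to $-\infty$. Define
\[
\kappa=N\Gamma(s),\qquad \varphi(u)=\frac{\Gamma(\cosh u\sigma)}{\Gamma(s)},
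\]
and let $u_0>1$ be the positive zero of $\varphi$. The instanton action $\kappa$ is the inverse string coupling, and $\kappa\asymp N\sigma^5\asymp N\delta^{5/2}$. The function $\varphi$ is smooth in $(u,\sigma)$ down to $\sigma=0$. As $\sigma\to0$,
\begin{equation}
\kappa\sim\frac4{15}N\sigma^5,\qquad 1-\frac g{g_c}\sim\frac{\sigma^4}{12},\qquad
\varphi(u)\to\frac52u^3-\frac32u^5,\qquad u_0\to\sqrt{5/3}.
\label{crit}
\end{equation}
Unless otherwise stated, limits are taken as $\kappa\to\infty$, uniformly in $N$ and $s$.

Let $d\mu=\frac1{N!}\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_ie^{-NV(\lambda_i)}d\lambda_i$. The {\em vacuum} $Q$ is the normalized restriction of $\mu$ to $\lmax\le s$, and $Z_0$ is the mass of this restriction. It serves only as a reference. We show below that $Z_0$ agrees with the complex contour integral up to the one-instanton term.

A {\em model of degree $d$} is a probability measure
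\[
P\ \propto\ \Theta(\Tr\Phi,\dots,\Tr\Phi^d)\,d\mu ,
\]
where $\Theta\ge0$ is measurable and may depend on $N$ and $g$ in any way. The number of traces in a product is not counted in $d$. We use the distance $\|P-Q\|=\sup_A|P(A)-Q(A)|$, and put
\begin{equation}
d_*=\frac{\ln\kappa}{2u_0\sigma}.
\end{equation}

The new model is defined as follows. Let $T_n$ be the Chebyshev polynomial, with $n$ even, and let $x=\cosh u\sigma$. Put $m=\lceil\kappa\rceil$ and
\begin{gather}
p(z)=\left[\frac{(x-1)(T_n(z)-1)}{(z-1)(T_n(x)-1)}\right]^2,\qquad
Y=\Tr p(\Phi)-N\int p\,\rho\,dy ,\label{p}\\
Z=\int e^{-Y^{2m}}d\mu .\label{new}
\end{gather}
This model has degree $2n-2$. Its action is a real polynomial in the traces. Since $p\ge0$, the term $Y^{2m}$ dominates the cubic term at infinity, and the integral over all Hermitian matrices converges.

\begin{theorem}
Fix $0<\epsilon<1$ and let $1\le u\le u_0-\epsilon$. Let $n$ be the least even integer with $n\ge(1+\epsilon)\ln\kappa/(4u\sigma)$. Then
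\[
\int\big|e^{-Y^{2m}}-1_{\lmax\le s}\big|\,d\mu\ \le\ Z_0\,e^{-\kappa(\varphi(u)-o(1))}.
\]
\end{theorem}

\begin{theorem}
Fix $0<\epsilon<1$, and let $\frac12\le u\le2u_0$ and $d\le(1-\epsilon)\ln\kappa/(2u\sigma)$. For every small fixed $\eta>0$ there is a set $\G$ with $Q(\G)\to1$ such that, for large $\kappa$, every model of degree $d$ satisfies
\[
P\big(|\lmax-\cosh u\sigma|\le\eta\delta\big)\ \ge\ e^{-\kappa(\varphi(u)+C_0\eta)}\,P(\G).
\]
The constant $C_0$ depends only on $s_0$.
\end{theorem}

Together these give the best accuracy at a given degree. Let ${\cal E}(d)$ be the infimum of $\|P-Q\|$ over models of degree $d$, and put $u=\ln\kappa/(2d\sigma)=u_0d_*/d$. For fixed $\epsilon>0$,
\begin{equation}
\begin{array}{ll}
{\cal E}(d)\to1 &\mbox{if }\ u\ge u_0+\epsilon,\\[2pt]
{\cal E}(d)=e^{-\kappa(\varphi(u)+o(1))} &\mbox{if }\ 1+\epsilon\le u\le u_0-\epsilon,\\[2pt]
{\cal E}(d)\le e^{-\kappa(1-o(1))} &\mbox{if }\ u\le1 .
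\end{array}
\label{law}
\end{equation}
The upper bounds follow from Theorem 1 with a slightly larger parameter. For the first line use Theorem 2 with a parameter just above $u_0$. There $\varphi<0$, so $P(\G)$ is exponentially small. For the lower bound in the second line use it with a parameter just below $u$. Either $P(\G)<1/2$, or $P$ gives at least the stated weight to $\{\lmax>s\}$, which has $Q$-measure zero.

\begin{theorem}
Fix $a\ge0$. The least degree of a polynomial $U$ for which the single trace model $P_U\propto e^{-\Tr U(\Phi)}d\mu$ satisfies $\|P_U-Q\|\le\kappa^{-a}/100$ is $(2+2a+o(1))\,d_*$.
\end{theorem}

\medskip
{\bf 3.} We first need estimates that stay uniform near the critical point. From now on $\eta>0$ is small and fixed. The constants $c,C>0$ may depend on $s_0,\epsilon,a,\eta$, but not on $N$ or $s$. Constants called $C_0$ do not depend on $\eta$. Put
\[
J=[-\cosh\eta\sigma,\cosh\eta\sigma],\qquad J'=[-\cosh2\eta\sigma,\cosh2\eta\sigma],\qquad \chi(z)=\frac{|s-z|}{\delta}.
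\]
Let $\C$ be the ellipse $z=\cosh(3\eta\sigma+i\theta)$, $|\theta|\le\pi$. Its distance from $J'$ is at least $c\delta$. On $\C$ we have
\[
\chi\asymp\frac{|z-1|}\delta\asymp\Big(1+\frac{|\theta|}\sigma\Big)^2,\qquad
\Big|\frac{dz}{d\theta}\Big|=|z^2-1|^{1/2}\asymp\sigma+|\sin\theta| ,
\]
and therefore
\begin{equation}
\oint_\C\chi^{-k}|dz|\le C\delta\quad(k>1),\qquad
c\,\frac{\kappa\chi}\delta\le N|h|\le C\,\frac{\kappa\chi^{3/2}}\delta .
\label{ell}
\end{equation}

The first lemma is an $L^2$ form of the Bernstein--Walsh inequality \cite{ST}.

\begin{lemma}
Let $e_0,\dots,e_{N-1}$ be the orthonormal polynomials of a weight $e^{-NV-U}$ on an interval $B\supset I$, and suppose $U\le b$ on $I$. For complex $z\notin I$,
\[
|e^{-NV(z)}|\sum_k|e_k(z)|^2\le\frac{e^{\,b-N\Gamma(z)}}{\pi\dist(z,I)} .
\]
\end{lemma}

{\em Proof.} Let $f$ be a polynomial of degree less than $N$ and of norm one. The function $F(z)=f(z)\exp(-N\int\ln(z-y)\rho\,dy-N\ell/2)$ is analytic off $I$ and vanishes at infinity, and $|F|^2=|f|^2|e^{-NV}|e^{N\Gamma}$. Both boundary values therefore satisfy $\int_I|F_\pm|^2\le e^b$. Cauchy's formula and the Schwarz inequality give
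\[
|F(z)|^2\le\frac{e^b}{\pi^2}\int_I\frac{dy}{|z-y|^2}\le\frac{e^b}{\pi\dist(z,I)}.
\]
Now take the supremum over $f$. \hfill$\Box$

\smallskip
The one-point density of the ensemble with this weight is $e^{-NV-U}\sum e_k^2$. Hence, for $A\subset B\setminus I$,
\begin{equation}
{\rm Prob}(\mbox{some eigenvalue lies in }A)\le\int_A\frac{e^{\,b-U(y)-N\Gamma(y)}}{|y|-1}\,dy .
\label{tail}
\end{equation}
To the left of $J$ we have $\Gamma(y)\ge\Gamma(|y|)$, and $N\Gamma$ increases outwards with slope at least $c\kappa/\delta$. So for $U\ge0$ a left half-line contributes at most $C$ times the value of $e^{b-N\Gamma}$ at its endpoint. In particular, under $Q$ all eigenvalues lie in $J$ with probability at least $1-Ce^{-c\kappa}$.

Lemma 1 also relates $Z_0$ to the integral $Z_c$ over the contour made of $(-\infty,s]$ and the ray $z=s+re^{i\pi/3}$. On the ray $0\le\arg\sqrt{z^2-1}\le\pi/3$, so
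\[
\frac{d\Gamma}{dr}=-\frac{4r}s\,{\rm Re}\big(e^{2\pi i/3}\sqrt{z^2-1}\big)\ge c\,\sigma r .
\]
Take $B=(-\infty,s]$ and $U=0$. Then $Z_c/Z_0=\det(1+M)$ with $M_{jk}=\int_{\rm ray}e_je_ke^{-NV}dz$. The trace norm of $M$ is at most $\delta^{-1}\int_0^\infty e^{-\kappa-cN\sigma r^2}dr$. Therefore
\begin{equation}
|Z_c/Z_0-1|\le C\kappa^{-1/2}e^{-\kappa}.
\label{cont}
\end{equation}

Next consider the resolvent. Put $R(z)=\sum_i(z-\lambda_i)^{-1}$ and $D=R-NW$. Let $\langle\cdot\rangle_J$ be the average in the ensemble with weight $e^{-NV}$ on $J$. Part (i) of the next lemma is in the spirit of the resolvent bounds of Breuer and Duits \cite{BRD}.

\begin{lemma}
{\rm (i)} For any positive weight on $J$, the variance of $R(z)$ is at most $\dist(z,J)^{-2}$.

{\rm (ii)} We have $\langle|D(z)|^2\rangle_J\le C\delta^{-2}$ on $\C$, and $\langle\sup_\C|\delta D/\chi|^2\rangle_J\le C$.
\end{lemma}

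{\em Proof.} (i) Let $\Pi$ be the orthogonal projection on polynomials of degree less than $N$. The variance is the squared Hilbert--Schmidt norm of $(1-\Pi)(z-y)^{-1}\Pi$. This operator has rank one, because $(f(y)-f(z))/(z-y)$ is a polynomial in $y$ of lower degree than $f$. Its norm is at most $1/\dist(z,J)$.

(ii) Let $\Omega=\{z:\dist(z,J)\ge c_1\delta\}$. Choose $c_1$ so small that the interior of $\Omega$ contains the $c_1\delta$-neighbourhoods of $\C$ and of $s$, and the sector $0\le\arg(z-s)\le2\pi/3$. Integration by parts gives the loop equation
\[
\Big\langle R^2-N\sum_i\frac{V'(\lambda_i)}{z-\lambda_i}\Big\rangle_J=\frac{\varrho(j)}{z-j}-\frac{\varrho(-j)}{z+j},
\]
where $j=\cosh\eta\sigma$ and $\varrho$ is the one-point density. Lemma 1 gives $\varrho(\pm j)\le C/\delta$. Put $H=NV'/2-\langle R\rangle_J$. Since $(V'(z)-V'(y))/(z-y)=4-4(z+y)/s$, the loop equation and (i) give
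\[
H^2=N^2h^2+\nu+E(z),\qquad |E|\le C_1\delta^{-2}\ \mbox{ on }\Omega ,
\]
with $\nu$ a real constant and $E$ analytic.

Because $H(s)$ is real and $h(s)=0$, we have $\nu\ge-C_1\delta^{-2}$. Suppose $\nu>2C_1\delta^{-2}$. On the real side of the sector $h^2\ge0$. On the other side $4\pi/3<\arg h^2<8\pi/3$. So $|N^2h^2+\nu|\ge\nu\sqrt3/2>|E|$ on both sides. The argument of $N^2h^2+\nu$ increases by $8\pi/3$ along the arc at infinity and returns to $2\pi$ along the slanted side. By Rouch\'e's theorem $H^2$ has exactly one zero in the sector, counted with multiplicity. This is impossible for a square. Hence $|H^2-N^2h^2|\le C\delta^{-2}$ on $\Omega$.

Remove the disc $|z-s|<c_1\delta$ from $\Omega$. On the remaining connected set $N|h|\ge c\kappa/\delta$, and $H/(Nh)\to1$ at infinity. It follows that $|\langle D\rangle_J|=|H-Nh|\le C/(\kappa\delta)$ there. With (i), this proves the first bound in a $c_1\delta$-neighbourhood of $\C$.

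For the second bound put $k=\delta^2D/(s-z)$. On $\C$ we have $\langle|k|^2\rangle_J\le C\chi^{-2}$, and Cauchy's estimate gives $\langle|k'|^2\rangle_J\le C\delta^{-2}\chi^{-2}$. Now use $\sup_\C|k|^2\le|k(z_0)|^2+2\oint|k||k'||dz|$, for a fixed $z_0\in\C$, and (\ref{ell}). \hfill$\Box$

\smallskip
Let $\G_\Lambda$ be the set where all eigenvalues lie in $J$ and $|D|\le\Lambda\chi/(4\delta)$ on $\C$. We have shown that
\begin{equation}
Q(\G_\Lambda)\ge1-C\Lambda^{-2}-Ce^{-c\kappa}.
\label{good}
\end{equation}

\medskip
{\bf 4.} We now prove Theorem 1. Let $x_\pm=\cosh((u\pm\eta)\sigma)$. Whenever $n\sigma\asymp\ln\kappa$, the polynomial (\ref{p}) satisfies
\begin{align}
&|p|\le\beta\chi^{-2}\ \mbox{ on and inside }\C,\qquad \beta=Ce^{-2n(u-3\eta)\sigma},\label{p1}\\
&p\le\kappa^{-c}\ \mbox{ on }[-x_-,x_-],\label{p2}\\
&p(y)\ge\kappa^{c}\big((y-1)/\delta\big)^4\ \mbox{ for }y\ge x_+ .\label{p3}
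\end{align}
The first bound follows from $T_n(\cosh\zeta)=\cosh n\zeta$ and the maximum principle. The second holds because $p$ increases on $[1,\infty)$, $p(-y)\le p(y)$ there, and $p(x_-)\le Ce^{-2n\eta\sigma}$. For the third, note that $p(x_+)\ge ce^{2n\eta\sigma}$, that all zeros of $p$ lie in $I$, and that four of them are at $\cos(2\pi/n)\ge1-\delta$.

Write $Y=(2\pi i)^{-1}\oint_\C pD\,dz$. By Lemma 2 and (\ref{ell}), $|\langle Y\rangle_J|\le C\beta$. Moreover, the variance of $Y$ is at most $C\beta^2$ for {\em every} weight on $J$, in particular for $e^{-NV+\gamma p}$. That variance is the second derivative of $\ln\langle e^{\gamma Y}\rangle_J$. Hence, for all real $\gamma$,
\begin{equation}
\ln\langle e^{\gamma Y}\rangle_J\le C(|\gamma|\beta+\gamma^2\beta^2).
\label{gauss}
\end{equation}
With the $n$ of Theorem 1 and $\eta\le\epsilon/12$ we have $\beta\le C\kappa^{-1/2-\epsilon/4}$. So the right side of (\ref{gauss}) is $o(\kappa)$ for $|\gamma|\le4\kappa$.

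Let $B_-=[-x_-,x_-]$ and $B_+=(-\infty,x_+]$. On $B_+\setminus J$ we have $N\Gamma\ge c\kappa$. By (\ref{tail}), $\mu(B_+^N)\le2\mu(J^N)\le2Z_0$. We divide the configurations into three regions.

First, suppose that all eigenvalues lie in $B_-$ and $\lmax\le s$. Apply (\ref{tail}) on $B_-$ with $U=\mp4\kappa p$, which is $o(\kappa)$ there by (\ref{p2}). Together with (\ref{gauss}) this gives
\[
\int_{B_-^N}e^{\pm4\kappa Y}d\mu\le2\int_{J^N}e^{\pm4\kappa Y}d\mu\le Z_0e^{o(\kappa)}.
\]
So the part with $|Y|>1/2$ has mass at most $Z_0e^{-2\kappa+o(\kappa)}$. On the rest $1-e^{-Y^{2m}}\le4^{-m}\le e^{-\kappa}$. This region contributes at most $3Z_0e^{-\kappa}$.

Second, suppose that all eigenvalues lie in $B_+$ and that one of them lies in $(-\infty,-x_-)$ or in $(\min(s,x_-),x_+]$. On these two intervals $N\Gamma\ge\kappa(\varphi(u)-C_0\eta)$. The integrand is at most one, so by (\ref{tail}) this region contributes at most $CZ_0e^{-\kappa(\varphi(u)-C_0\eta)}$.

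Third, suppose that $\lmax>x_+$. The indicator vanishes here, and convexity gives $e^{-Y^{2m}}\le e^{2m}e^{-2mY}$. Apply (\ref{tail}) on the whole line with $U=2mp$, for which $b=o(\kappa)$. For $y\ge x_+$ we have $-N\Gamma(y)\le C\kappa((y-1)/\delta)^3$. By (\ref{p3}), with a smaller $c$,
\begin{equation}
N\Gamma(y)+\kappa\,p(y)\ge\kappa^{1+c}\big((y-1)/\delta\big)^4 .
\label{steep}
\end{equation}
In this ensemble, therefore, all eigenvalues lie in $J$ with probability at least $1/2$, and $\lmax>x_+$ has probability at most $\exp(-\frac12\kappa^{1+c})$. By (\ref{gauss}) its total mass is $\int e^{-2mY}d\mu\le Z_0e^{o(\kappa)}$. This region contributes at most $Z_0\exp(C\kappa-\frac12\kappa^{1+c})$.

Since $\varphi\le1$ and $\eta$ is arbitrary, Theorem 1 follows. \hfill$\Box$

\smallskip
We turn to the double scaling limit, with $t=2^{7/5}N^{4/5}(1-g/g_c)$ fixed. Bleher and Dea\~no \cite{BD} proved the following for the contour integral, written in the original variable $\Phi$. For large fixed $t$,
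\[
Z_c/Z_{\rm reg}\to e^{{\cal F}(t)}\qquad(N\to\infty),
\]
where $\ln Z_{\rm reg}$ is a quadratic polynomial in $g$ with $N$-dependent coefficients. The function $v=-{\cal F}''$ is a tritronqu\'ee solution of $v''=6v^2-t$. Its asymptotic series $v\sim\sqrt{t/6}\,\sum_ka_kt^{-5k/2}$, $a_0=1$, is the genus expansion of pure gravity.

By (\ref{crit}), $\kappa$ tends to $\kappa(t)=\frac15\,2^{11/4}3^{1/4}t^{5/4}$, the instanton action of Painlev\'e I. Ratios of partition functions are not affected by the affine change of variable. So Theorem 1 with $u=1$ and (\ref{cont}) give
\begin{equation}
\limsup_{N\to\infty}\left|\frac{Z}{Z_{\rm reg}\,e^{{\cal F}(t)}}-1\right|\le e^{-\kappa(t)(1-o(1))}\qquad(t\to\infty).
\label{dsl}
\end{equation}
Thus the real free energy $\ln(Z/Z_{\rm reg})$ stays bounded as $N\to\infty$, and every limit point has the genus expansion of pure gravity to all orders. The number $2m$ of traces in a product stays finite in this limit. The same argument with $u$ close to $u_0$ gives the expansion to all orders for any degree above $(1+\epsilon)d_*$, with a smaller exponential rate.

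\medskip
{\bf 5.} To prove Theorem 2 we move the largest eigenvalue across the barrier while the others recoil, in such a way that the first $d$ traces do not change. No function $\Theta$ can detect this motion. Changes of variables on the eigenvalues are a standard tool for log-gases \cite{TRANS}. Here the traces must be conserved exactly, so the vector field is built from the configuration itself.

Let $y_i$ be $N-1$ or $N$ distinct points of $J'$, and in this part let $D=\sum_i(z-y_i)^{-1}-NW$. Put $\omega(z)=(\delta/(s-z))^7$. Let $K(z,z')$ be the reproducing kernel of the polynomials of degree less than $d$ for the measure $\sum_i\omega(y_i)\delta_{y_i}$. With $x=\cosh u\sigma$ and $\xi\in[1-\eta\delta,x+\eta\delta]$, consider the flow
\begin{equation}
\dot y_i=-\psi(y_i),\qquad \psi(z)=\omega(z)K(\xi,z).
\label{flow}
\end{equation}
The reproducing property gives, for every polynomial $f$ of degree at most $d$,
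\begin{equation}
\Big(\sum_if(y_i)\Big)^{\textstyle\cdot}=-f'(\xi).
\label{cons}
\end{equation}
Put $L_0=e^{3\eta\sigma d}$ and $L_1=e^{\tau_1d}$, where $\cosh\tau_1=x+\eta\delta$. Note that $\tau_1\le(u+C_0\eta)\sigma$.

\begin{lemma}
Suppose $L_0^2\le\kappa^{1/4}$, $1\le\Lambda\le\kappa^{1/2}$, and $|D|\le\Lambda\chi/\delta$ on $\C$. Then for large $\kappa$ the kernel $K$ exists, and:

{\rm (i)} $\max_iy_i\ge1-\eta\delta$.

{\rm (ii)} $|\psi(y_i)|\le CL_0L_1/\kappa$ and $\sum_i|\psi(y_i)|\le CL_0L_1$. Consequently $|\dot D|\le CL_0L_1/\delta^2$ on $\C$.

{\rm (iii)} The divergence of (\ref{flow}) with respect to $\prod_{i<j}(y_i-y_j)^2\prod_ie^{-NV(y_i)}dy_i$ is at most $C\Lambda L_0L_1/\delta$ in absolute value.
\end{lemma}

{\em Proof.} For each fixed integer $k\ge3$, Cauchy's formula and (\ref{ell}) give
\begin{equation}
\sum_i\chi(y_i)^{-k}=N\int\chi^{-k}\rho\,dy+O(\Lambda)\le C\kappa .
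\label{count}
\end{equation}
If (i) failed, the left side would be at most $C\kappa(1+\eta)^{3-k}$. The integral term is at least $c\kappa(1+\eta/2)^{-k}$. These two constants do not depend on $k$, so a large fixed $k$ gives a contradiction.

Next we bound $K$. For a polynomial $f$ of degree less than $d$, put $\|f\|^2=N\int\omega|f|^2\rho\,dy$. With $z=(w+w^{-1})/2$, the function
\[
F(w)=f(z)\,w^{-d}\,(1-e^{-\sigma}/w)^{-6}\,(1-w^{-2})
\]
is analytic for $|w|\ge1$, including infinity. On the unit circle $|1-e^{-\sigma}/w|^2=2e^{-\sigma}(s-z)$. Hence
\[
\|f\|^2\asymp N\delta^7\int|F(e^{i\theta})|^2d\theta .
\]
Let $w=e^{\tau+i\theta}$ with $3\eta\sigma\le\tau\le\tau_1$. The mean of $|F|^2$ on this circle is at most its mean on the unit circle, and $|F(w)|^2$ is at most $C/\sigma$ times the latter mean. Also $|1-e^{-\sigma}/w|\asymp\sigma+|\theta|$ and $|1-w^{-2}|\asymp\sigma+|\sin\theta|$. We obtain
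\begin{gather}
\oint_\C|\omega f^2|\,N|h|\,|dz|\le CL_0^2\|f\|^2,\label{h1}\\
|f(z)|^2\le C\kappa^{-1}e^{2d\tau}(1+|\theta|/\sigma)^{12}\|f\|^2 .\label{h2}
\end{gather}
By (\ref{ell}), $|D|\le C(\Lambda/\kappa)N|h|$ on $\C$. So for real $f$, (\ref{h1}) gives
\[
\Big|\sum_i\omega(y_i)f(y_i)^2-\|f\|^2\Big|=\frac1{2\pi}\Big|\oint_\C\omega f^2D\,dz\Big|\le C\kappa^{-1/4}\|f\|^2 .
\]
Thus the discrete norm is equivalent to $\|f\|$, and $K$ exists. From (\ref{h2}) and the maximum principle for $f/(s-z)^3$ we get
\[
K(z,\bar z)\le C\kappa^{-1}L_0^2\chi(z)^6\ \mbox{ on and inside }\C,\qquad K(\xi,\xi)\le C\kappa^{-1}L_1^2 .
\]
By the Schwarz inequality,
\begin{equation}
|\psi|\le C\kappa^{-1}L_0L_1\chi^{-4}\ \mbox{ on and inside }\C .
\label{psi}
\end{equation}
With (\ref{count}), this proves (ii).

The divergence is $A_1+A_2$, where $A_1$ is computed with the function $\psi$ held fixed and $A_2$ comes from the dependence of $K$ on the points. Reading the diagonal terms as $\psi'(y_i)$, we have
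\[
A_1=-\sum_{i,j}\frac{\psi(y_i)-\psi(y_j)}{y_i-y_j}+N\sum_iV'(y_i)\psi(y_i)
=-\frac1{2\pi i}\oint_\C\psi\,(D^2-2NhD)\,dz .
\]
The second equality holds because $\sum_i(z-y_i)^{-1}-NV'/2=D-Nh$ and $h^2$ is a polynomial. By (\ref{ell}) and (\ref{psi}),
\[
|A_1|\le C\Lambda L_0L_1\delta^{-2}\oint_\C\chi^{-3/2}|dz|\le C\Lambda L_0L_1/\delta .
\]
Differentiating the inverse Gram matrix that defines $K$ gives
\[
A_2=\sum_i\omega(y_i)\,\frac d{dy}\big[\psi(y)K(y,y_i)\big]_{y=y_i}.
\]
Cauchy's estimate on a disc of radius $c\delta$ bounds the $i$-th term by $C\kappa^{-2}L_0^3L_1\delta^{-1}\chi(y_i)^{-5}$. By (\ref{count}), $|A_2|\le CL_0L_1/\delta$. \hfill$\Box$

\smallskip
{\em Proof of Theorem 2.} Take $\Lambda=\kappa^{1/2}$ and $\G=\G_\Lambda$, so that $Q(\G)\to1$ by (\ref{good}). For small $\eta$, the hypothesis on $d$ gives $L_0^2\le\kappa^{1/4}$ and $L_0L_1\le\kappa^{1/2-\epsilon/4}$.

Start from an ordered configuration in $\G$. Call the largest eigenvalue $\xi$ and the others $y_i$. Lemma 3(i), applied to all $N$ points, shows that $|\xi-1|\le\eta\delta$. Let $\dot\xi=1$, let the $y_i$ follow (\ref{flow}), and run this flow for the time $T=x-1\le C\delta$. By (\ref{cons}), the first $d$ traces are conserved.

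Removing $\xi$ from $D$ changes it by $O(1/\delta)$ on $\C$. As long as Lemma 3 applies, part (ii) shows that $D$ changes by $o(\Lambda/\delta)$ and that each $y_i$ moves by $o(\delta)$. So its hypotheses hold up to time $T$. The $y_i$ do not collide, since they follow a common smooth field. They stay below $\xi$, since $|\psi(y_i)|<1$. We obtain a smooth injective map $S$ from $\G$ into $\{|\lmax-x|\le\eta\delta\}$, with $\Theta\circ S=\Theta$.

The divergence of the whole flow with respect to $\mu$ is $A_1+A_2+A_3$, where
\[
A_3=2\sum_i\frac{1+\psi(y_i)}{\xi-y_i}-NV'(\xi).
\]
The time integral of $A_1+A_2$ is $O(\Lambda L_0L_1)=o(\kappa)$. To estimate $A_3$, put $\xi_1=\cosh4\eta\sigma$. The maximum principle gives $|D|\le C\Lambda|z-1|/\delta^2$ outside $\C$. Therefore, for $\xi\ge\xi_1$,
\[
A_3=-N\Gamma'(\xi)+o(\kappa/\delta).
\]
For $\xi<\xi_1$ we use $1+\psi(y_i)>0$ and the tangent line inequality
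\[
\frac1{\xi-y_i}\ge\frac1{\xi_1-y_i}+\frac{\xi_1-\xi}{(\xi_1-y_i)^2}.
\]
They give
\[
A_3\ge-N\Gamma'(\xi_1)+N(\xi_1-\xi)\Gamma''(\xi_1)+\frac{4N}s(\xi_1-\xi)^2-o(\kappa/\delta).
\]
The two middle terms are nonnegative for small $\eta$. This stage lasts at most $C_0\eta\delta$, and $N|\Gamma'|\le C_0\kappa/\delta$ on $[1,x+\eta\delta]$. So the time integral of $A_3$ satisfies
\begin{equation}
\int_0^TA_3\ \ge\ -\kappa(\varphi(u)+C_0\eta)-o(\kappa).
\label{gain}
\end{equation}
Liouville's formula now gives, after increasing $C_0$,
\[
\int_{S\G}\Theta\,d\mu\ \ge\ e^{-\kappa(\varphi(u)+C_0\eta)}\int_\G\Theta\,d\mu .
\]
This is Theorem 2. \hfill$\Box$

\smallskip
The theorem also locates the instanton in the model (\ref{new}) with $u=1$ and small $\epsilon$. Apply it with parameter $1-3\epsilon$, noting that $P(\G)\to1$ by Theorem 1. Theorem 1 and (\ref{tail}) give the matching upper bound. We find that an eigenvalue comes within $O(\epsilon\delta)$ of the top of the barrier with probability $e^{-\kappa(1+O(\epsilon))}$.

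\medskip
{\bf 6.} It remains to prove Theorem 3, on stabilization by trace terms. Fix $0<\epsilon<1$.

For the upper bound take $U=\kappa p$ with $u=u_0-2\eta$. Let $n$ be the least even integer with $n\ge(1+a+\epsilon)\ln\kappa/(2u\sigma)$. For small $\eta$, (\ref{p1}) gives $\kappa\beta\le\kappa^{-a-\epsilon/2}$. By (\ref{gauss}), $\langle e^{|Y|/\beta}\rangle_J\le C$, and so $\langle|e^{-\kappa Y}-1|\rangle_J\le C\kappa\beta$. By (\ref{tail}) and (\ref{steep}), an eigenvalue outside $J$ has probability $O(e^{-c\kappa})$ under both $P_U$ and $Q$. Hence $\|P_U-Q\|=o(\kappa^{-a})$, with degree $2n-2$.

For the lower bound suppose that $\deg U\le d\le(1+a-\epsilon)\ln\kappa/(u_0\sigma)$ and $\|P_U-Q\|\le\varepsilon_0=\kappa^{-a}/100$. On $\{\lmax\le s\}$ the density of $P_U$ with respect to $Q$ is $e^{c_U-\Tr U}$ for some constant $c_U$. Its mean distance from $1$ is at most $2\varepsilon_0$. By Markov's inequality, $|\Tr U-c_U|\le11\varepsilon_0$ with $Q$-probability at least $4/5$. Let $A$ be the intersection of this event with $\G_\Lambda$, where now $\Lambda=\kappa^\eta$.

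Take $u=u_0+\sqrt\eta$. For small $\eta$ we have
\[
\varphi(u)+C_0\eta<0,\qquad L_0^2\le\kappa^{1/4},\qquad \Lambda^2L_0L_1\le\kappa^{1+a-\epsilon/2}.
\]
Fix $\xi\in[1-\eta\delta,x+\eta\delta]$, and apply (\ref{flow}) to all $N$ eigenvalues for the time $T=\delta/(\Lambda^2L_0L_1)$. By Lemma 3(ii) the hypotheses of that lemma persist. By part (iii) the flow changes $\mu$ by a factor $1+O(1/\Lambda)$. So $A$ and its image both have $Q$-probability at least $4/5-o(1)$, and they intersect. By (\ref{cons}), the flow shifts $\Tr U$ by exactly $-TU'(\xi)$. Therefore
\[
|U'(\xi)|\le22\varepsilon_0/T\le\kappa^{1-\epsilon/2}/\delta\qquad\mbox{for all }\xi\in[1-\eta\delta,x+\eta\delta].
\]
Now start from $\G_\Lambda$ and move only the largest eigenvalue, by $x-1$. This changes $\Tr U$ by $o(\kappa)$. The estimate (\ref{gain}) holds with $\psi=0$, so the weight is multiplied by at least $e^{c\kappa}$. Hence $P_U(\G_\Lambda)\le e^{-c\kappa}$. This contradicts (\ref{good}) and $\|P_U-Q\|\le1/100$. \hfill$\Box$

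\medskip
{\bf 7.} We collect the conclusions.

Branching interactions stabilize pure gravity when their traces are longer than $(1+\epsilon)d_*$, and fail when they are shorter than $(1-\epsilon)d_*$. At fixed $g<g_c$, $d_*$ is a constant times $\ln N$. In the double scaling regime,
\[
d_*\sim\frac{\sqrt{15}}{10}\left(\frac{4N}{15\kappa}\right)^{1/5}\ln\kappa .
\]
In particular, the model (\ref{old}) cannot be repaired by changing $\alpha$, or by adding any interaction among a fixed set of traces.

Below the threshold, the failure is visible in continuum quantities. With probability at least $1-e^{-c\kappa}$ the configuration is outside $\G$. Either an eigenvalue has left the neighbourhood $J$ of the cut, or the resolvent is far from that of pure gravity on the scaling contour $\C$. Matching only a fixed number of moments is a weaker requirement, which Theorem 2 does not exclude.

Just above the threshold the error is already exponentially small. It reaches the instanton scale $e^{-\kappa}$ at degree $u_0d_*$, and $u_0\to\sqrt{5/3}$ in the continuum limit. There the model (\ref{new}) is real, has no restriction on its configuration space, and contains the instanton with the Painlev\'e I action. In this sense it meets a) and b), although its interaction acts on an isolated eigenvalue like a soft wall. A trace term needs twice the degree to produce the vacuum at all, and a further $2d_*$ for each power of the string coupling.

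Some questions remain open. The nonperturbative terms are controlled here through their exponential rates, and their prefactors are not computed. At fixed $t$, (\ref{dsl}) constrains every limit point of the free energy, but we have not shown that the limit point is unique. The extension to $c=1$ suggested in \cite{DIEGO} is not addressed.

\end{document}
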